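# A short proof of the Shkoller–Vicol theorem on the maximal development of compressible Euler flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shkoller and Vicol constructed, in a time slab, the maximal globally hyperbolic development of compressive $H^7$ data for the two-dimensional isentropic Euler equations. Its boundary consists of a pre-shock curve, a singular surface and a Cauchy horizon. We derive their theorem from one weighted energy inequality, which holds below an arbitrary achronal Lipschitz graph. The boundary is identified only after all estimates are complete.

## 1. Introduction

**Known results.** Alinhac [4] proved shock formation for quasilinear waves in several dimensions by a Nash–Moser scheme. Christodoulou [6] described the boundary of the maximal development for irrotational relativistic fluids. Luk and Speck [9] proved shock formation with vorticity.

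Two constructions with vorticity go past the first singular time.

* Abbrescia and Speck constructed a portion of the singular boundary [1], and recently of the Cauchy horizon [2]. They work in three dimensions, with entropy and a general equation of state, using a wave–transport formulation. We do not reprove their results.
* Shkoller and Vicol [11, Theorem 1.2, detailed in Theorems 4.6–4.8] treat two-dimensional isentropic flows with $H^7$ data and no loss of derivatives. They use three spacetime regions, each with its own weight and time coordinate. Each region needs separate estimates for the geometry, the vorticity, the tangential and normal components, and pure time derivatives. We know of no other proof of their theorem.

**What is new.** We prove the theorem of [11] from the undifferentiated equations, with one coordinate system and one energy inequality. Vorticity and curvature are never estimated. Two observations make this possible.

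1. Divide one component of the system by the Jacobian before differentiating. Then no commutator is singular, and the exponential weight $e^{\mu(x_1-t)}$ absorbs all of them.
2. Below any achronal graph $t=T(x)$, the weight $(T-t)^{3/2}$ supplies the remaining damping. The shape of the graph is irrelevant.

We also reach the exact Cauchy horizon, whereas [11] uses $\delta$-approximate horizons with $\varepsilon\le\varepsilon_0(\delta)$. Finally, we prove that the development contains every other $C^1$ development in the slab.

**Borrowed ideas.** The good unknown and the desingularized system go back to Alinhac [3, 4]. The coordinates, the exponent $3/2$ and the removal of the weight by integration in time come from [11]. Touching a maximal domain by a spacelike surface comes from [5]; see also [7].

We use no result of [1, 2, 11]. Our tools are local well-posedness, Friedrichs' mollifier lemma, Sobolev embedding and extension, and the method of characteristics.

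## 2. The theorem

### Equations and data

The isentropic Euler equations with adiabatic exponent $1+2\alpha>1$ are
$$\partial_tu+u\cdot\nabla u+c\nabla\sigma=0,\qquad \partial_t\sigma+u\cdot\nabla\sigma+c\operatorname{div}u=0,\qquad c=\alpha\sigma .$$
The data of [11] vary on a small scale $\varepsilon$ in $y_1$. We move the initial time to $0$ and divide $t$ and $y_1$ by $\varepsilon$. From now on $\nabla=(\partial_{y_1},\varepsilon\partial_{y_2})$, and $q=(u_1,u_2,\sigma)$ solves
$$\partial_tq+A_1(q)\partial_{y_1}q+\varepsilon A_2(q)\partial_{y_2}q=0,\qquad A_j(q)=u_jI+c\,(\mathbf e_j\otimes\mathbf e_3+\mathbf e_3\otimes\mathbf e_j).\tag{1}$$
The matrices $A_j$ are linear in $q$. We work on $\mathbb R\times\mathbb T$. The solution will be constant for large $|y_1|$, so it descends to the torus of [11].

Put $w=u_1+\sigma$, $z=u_1-\sigma$ and $a=u_2$. Fix $\kappa\ge20$ and $\bar C$. We assume:

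**(H1)** The functions $w_0-\kappa$, $z_0$, $a_0$ are supported in $|y_1|\le13\pi$, and
$$|w_0-\kappa|\le\tfrac53,\qquad \|w_0-\kappa\|_{H^7}+\varepsilon^{-1}\|(z_0,a_0)\|_{H^7}\le\bar C.$$

**(H2)** For each $y_2$, the set $I(y_2)=\{y_1:\partial_1w_0<-\frac13\}$ is an interval. On it, $\partial_1^3w_0\ge\frac13$ and $\min\partial_1w_0\le-\frac9{10}$.

These follow from the hypotheses of [11]; see Section 7.

### Coordinates

Let $\Psi(t,x)=(t,h(t,x),x_2)$ with $h(0,x)=x_1$. We write $q$ also for $q\circ\Psi$, and $\partial=(\partial_t,\partial_1,\partial_2)$ for derivatives in $(t,x)$. Set
$$J=\partial_1h,\quad p=\varepsilon\partial_2h,\quad g=\sqrt{1+p^2},\quad n=\frac{(1,-p)}g,\quad \tau=\frac{(p,1)}g.$$
The matrix $A_1-pA_2$ has orthonormal eigenvectors
$$r=(n,1)/\sqrt2,\qquad r_0=(\tau,0),\qquad r_-=(n,-1)/\sqrt2.$$
Its largest eigenvalue is $\lambda(q,p)=u_1-pu_2+cg$, and
$$B:=\lambda I-A_1+pA_2=cg\,(r_0\otimes r_0+2\,r_-\otimes r_-)\ge0,\qquad Br=0 .$$

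We require the surfaces $x_1=\text{const}$ to be fast acoustic characteristics. With $\mathcal D=\partial_t+\varepsilon A_2\partial_2$, the system for $U=(q,h)$ is
$$J\mathcal Dq=B\partial_1q,\qquad \partial_th=\lambda(q,p).\tag{2}$$
Where $J>0$, this is locally equivalent to (1) together with the eikonal equation
$$\partial_t\xi+u\cdot\nabla\xi+c|\nabla\xi|=0\qquad\text{for }\xi=x_1\circ\Psi^{-1}.$$

Let $\beta=\frac{1+\alpha}2$, $m=\beta\partial_1w_0$ and $t_f=\frac3{2\beta}$. For $\varepsilon=0$, system (2) has the solution $U^0$ given by
$$q^0=\tfrac12w_0(x)(1,0,1),\qquad h^0=x_1+\beta tw_0(x),\qquad J^0=1+tm.$$

### Causality

For $e\in\mathbb R^3$ and a Lipschitz function $S(x)$, define
$$X_e=J|e|^2\partial_t-\langle Be,e\rangle\partial_1+\varepsilon J\langle A_2e,e\rangle\partial_2,\qquad \mathcal A_S=J(I-\varepsilon\partial_2S\,A_2)+\partial_1S\,B .$$
Then $X_e(t-S)=\langle\mathcal A_Se,e\rangle$.

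For a unit vector $e=(e',e_3)$, the map $\Psi$ sends $X_e/J$ to $\partial_t+(u+2ce_3e')\cdot\nabla$. These are exactly the *causal* vectors $\partial_t+v\cdot\nabla$, those with $|v-u|\le c$.

We call $S$ *achronal* if $\mathcal A_S\ge0$ almost everywhere on the graph $t=S(x)$. We write $\Omega_S=\{0\le t<S(x)\}$.

A *development* is a $C^1$ solution of (1), with $\sigma>0$ and the given data, on a relatively open set $O\subset\{0\le t<t_f\}$ containing $\{t=0\}$. We require global hyperbolicity: for each $P\in O$, the union of the causal curves in $O$ that end at $P$ is compact.

### Statement

Let $\mathcal H^7_{\rm loc}$ consist of the functions that locally belong to $\bigcap_{j\le7}C^j_tH^{7-j}_x$. Such functions are $C^5$. Put
$$N_0=1+\sum_{1\le|\gamma|\le7}|\partial^\gamma U|,\qquad N=N_0+\varepsilon^{-1}\sum_{|\gamma|\le6}|\partial^\gamma\partial_tq| .$$

**Theorem.** Assume (H1), (H2) and $\varepsilon\le\varepsilon_0(\alpha,\kappa,\bar C)$. There are an achronal Lipschitz function $T$ with $0<T\le t_f$, and a solution $U\in\mathcal H^7_{\rm loc}$ of (2) on $\Omega=\Omega_T$ with the given data and with $J>0$. For $|x_1|\ge R$ one has $T=t_f$ and $U=U^0$. The constants $R$ and $C$ depend only on $\alpha,\kappa,\bar C$, and the following hold.

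**(a) Estimates.** We have $\|U-U^0\|_{H^6(\Omega)}\le C\varepsilon$, so that $U\in C^4(\overline\Omega)$. With $\phi=(T-t)_+$,
$$\iint_\Omega\phi^{3/2}N^2+\phi^{-1/2}|\partial^7h|^2\le C.\tag{3}$$
Let $1\le K\le\varepsilon^{-1/2}$. Let $S$ be $K$-Lipschitz, with $0\le S\le t_f$ and $\mathcal A_S\ge J/K-K|S-t|$ almost everywhere in $\Omega$. Constant functions are examples. Then
$$\int_{t=S}\phi^{3/2}JN^2+\phi^{1/2}|\partial^7h|^2\,dx\le C_K,\qquad\text{and if }S\le T,\quad\iint(S-t)_+^{1/2}JN^2\le C_K.\tag{4}$$

**(b) Boundary.** The part of the graph of $T$ below $t_f$ is a $C^{1,1}$ surface. It consists of:

* the *pre-shock* $\{J=\partial_1J=0\}$, a closed $C^3$ curve $t=t^*(x_2)$, $x_1=x_1^*(x_2)$;
* for $x_1>x_1^*$, the *singular set*, a regular level surface $\{J=0\}$;
* for $x_1<x_1^*$, the *Cauchy horizon*, the $C^2$ slow acoustic characteristic surface issuing from the pre-shock, on which $J>0$.

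**(c) Blow-up.** The quantities $n\cdot\partial_nu$, $\partial_n\sigma$ and $\operatorname{div}u$ all equal $(\partial_1w_0+O(\varepsilon))/(2J)$. They tend to $-\infty$ exactly at the pre-shock and the singular set. The quantities $\tau\cdot\partial_nu$, $\partial_\tau q$ and $\operatorname{curl}u$ are $O(\varepsilon)$.

**(d) Development.** The map $\Psi$ is injective on each of the sets
$$\Omega_\pm=\Omega\cap\big(\{t<t^*\}\cup\{\pm(x_1-x_1^*)>0\}\big).$$
On each image, $q\circ\Psi^{-1}\in\mathcal H^7_{\rm loc}$ is a development, and it is the only $C^1$ solution with the given data.

If $\alpha\kappa\ge2$, then $\Psi$ is injective on $\overline\Omega$ and the same holds on $\mathcal M=\Psi(\Omega)$. Moreover, every development is a restriction of this one.

The upstream theorem of [11] assumes $\alpha\kappa\ge5\cdot10^5(1+\alpha)$, so the condition $\alpha\kappa\ge2$ is no loss.

**Conventions.** All integrals are taken over $|x_1|<2R$. Surface integrals of top-order derivatives mean $\limsup_{\eta\downarrow0}\eta^{-1}\iint_{S-\eta<t<S}$. A constant $M=M(\alpha,\kappa,\bar C)\ge1$ is fixed in Section 5. Constants $C$ may depend on $M$, and $\varepsilon$ is chosen last.

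## 3. Admissible pairs

We use two standard facts about quasilinear symmetric hyperbolic systems in two space dimensions [8, 10].

**(E) Existence.** Let the data differ from a constant solution by an $H^s$ function, $s\ge3$, and take values in a compact subset of the state space. Then there is a solution whose difference from that constant lies in $\bigcap_j C^j_tH^{s-j}$, with norm controlled by the initial norm. Its lifespan is bounded below in terms of the initial $H^3$ norm, and this bound tends to infinity as that norm tends to zero.

**(U) Uniqueness.** Consider a compact Lipschitz region whose boundary, apart from its bottom, is achronal for a given $C^1$ solution. Any $C^1$ solution that agrees with it on the bottom agrees with it in the region. This is the $L^2$ estimate for the difference.

We apply (E) with $s=6$ to $(q,\nabla_yq,\nabla_y\xi)$. This system is symmetric hyperbolic, since $\nabla_y\xi$ is transported by $u+c\nabla\xi/|\nabla\xi|$ with a source involving only $\nabla_yq$ and $\nabla_y\xi$. The last unknown remains a gradient, because its curl solves a homogeneous linear transport equation. Thus $q,\xi\in\mathcal H^7_{\rm loc}$, and $U\in\mathcal H^7_{\rm loc}$ wherever $\partial_{y_1}\xi>0$.

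In particular, (H1) gives a solution on an interval $[0,t_0]$, with bounds on five derivatives that are independent of $\varepsilon$. At $t=0$, the derivatives of $U-U^0$ of order at most $4$ are $O(\varepsilon)$. So, after decreasing $t_0$, we have $\|U-U^0\|_{C^4}\le1$ on $[0,t_0]$.

By finite speed of propagation, $U=U^0$ for $|x_1|\ge R_0$, for some $R_0\ge13\pi$. There we continue $U$ by $U^0$. The function
$$T_0=\min\{t_f,\ t_0+(|x_1|-R_0)_+/(1+\alpha\kappa)\}$$
is achronal. Fix $R$ such that $T_0=t_f$ for $|x_1|\ge R$.

**Definition.** A pair $(T,U)$ is *admissible* if:

1. $T$ is $M$-Lipschitz and achronal, and $T_0\le T\le t_f$;
2. $U\in\mathcal H^7_{\rm loc}(\Omega_T)$ solves (2) with the given data, $J>0$ in $\Omega_T$, and $U=U^0$ for $|x_1|\ge R$;
3. $|\partial^\gamma(U-U^0)|\le1$ in $\Omega_T$ for $|\gamma|\le4$.

We have just constructed such a pair. Order the admissible pairs by extension.

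The union of a chain is admissible. Indeed, its top $T$ is a uniform limit of tops $T_j$ from the chain, and $\partial T_j\rightharpoonup\partial T$ weakly-$*$. The inequality $\mathcal A_T\ge0$ passes to the limit because $\mathcal A_T$ is affine in $\partial T$. By Zorn's lemma, **there is a maximal admissible pair**.

## 4. Estimates for admissible pairs

In this section $(T,U)$ is any admissible pair, $\Omega=\Omega_T$ and $\phi=T-t$. Only (H1) is used.

### 4.1 The desingularized system

Since $Br=0$ and $J>0$, system (2) gives $r\cdot\mathcal Dq=0$. With $\Pi=r\otimes r+J(I-r\otimes r)$, it is therefore equivalent to
$$\mathcal F(U):=\Pi\mathcal Dq-B\partial_1q=0,\qquad\mathcal G(U):=\partial_th-\lambda(q,p)=0.\tag{5}$$
Both $\mathcal F$ and $\mathcal G$ are smooth functions of $(q,\partial U,\varepsilon)$, with no singularity at $J=0$. Up to $\varepsilon$ times such functions, (5) reads
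$$\partial_tw=0,\quad J\partial_tz-2c\,\partial_1z=0,\quad J\partial_ta-c\,\partial_1a=0,\quad\partial_th-\beta w-\tfrac{1-\alpha}2z=0.\tag{6}$$

**Lemma 1.** Suppose $\mathcal A_T\ge-\ell\phi$ almost everywhere in $\Omega$, with $\ell$ continuous. Then $\phi'\ge-\ell|e|^2\phi$ along every Lipschitz curve in $\Omega$ with tangent $-X_e$, where $e$ is bounded. In particular, such a curve cannot reach the graph of $T$ in finite parameter time.

*Proof.* If $T$ is $C^1$, then $-X_e\phi=\langle\mathcal A_Te,e\rangle$. In general, mollify $T$. Since $\mathcal A_T$ is affine in $\partial T$ with continuous coefficients, the hypothesis survives up to a locally uniform $o(1)$.

For the last claim, note that $\mathcal A_T\ge0$ on the graph and $|\partial_t\mathcal A_T|\le C$. So the hypothesis always holds with $\ell=C$. ∎

**Lemma 2.** $\|U-U^0\|_{C^3(\Omega)}\le C\varepsilon$.

*Proof.* By (6), $X_{r_-}z$ is $O(\varepsilon)$ in $C^3$. The coefficients of $X_{r_-}$ are bounded in $C^3$. Hence $Z=(\partial^\gamma z)_{|\gamma|\le3}$ satisfies
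$$|X_{r_-}Z|\le C|Z|+C\varepsilon.$$
Along an integral curve of $-X_{r_-}$, the coordinate $x_1$ increases at rate at least $c\ge8\alpha$. By Lemma 1, the curve stays in $\Omega$ until it reaches $t=0$ or $x_1=R$, and this takes bounded parameter time. There $Z=O(\varepsilon)$, by (H1) and (6). Gronwall's inequality gives $\|z\|_{C^3}\le C\varepsilon$.

The same argument with $X_{r_0}$ applies to $a$. Finally, integrate the first and last equations of (6) in $t$. ∎

By Lemma 2, $J=1+tm+O(\varepsilon)$ and $\partial_t\mathcal A_T=mI+O(\varepsilon)$. This gives the two inequalities on which the proof rests:
$$\mathcal A_T\ge-(m+C\varepsilon)\phi,\qquad C_1J-m\ge b:=\frac1{2t_f}.\tag{7}$$
The first follows by integrating down from the graph of $T$. For the second, note that $J/t_f-m\ge1/t_f-C\varepsilon$ if $m\le0$, while $J\ge\frac12$ if $m>0$.

### 4.2 Lowering a graph

For small $k$, let $1/\nu(q,p,k)$ be the largest eigenvalue of $B$ relative to $I-kA_2$. This eigenvalue is simple. So $\nu$ is smooth, and $\nu(q,0,0)=1/(2c)$.

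The matrix $I-kA_2-\nu B$ is nonnegative. Its kernel is spanned by a vector $e_*$ with $\langle Be_*,e_*\rangle=1$. Taking $k=\varepsilon\partial_2S$, we have
$$\mathcal A_S=J(I-kA_2-\nu B)+(\partial_1S+J\nu)B .$$
Hence, where $J\ge0$,
$$\mathcal A_S\ge0\iff\partial_1S+J\nu\ge0.\tag{8}$$
Moreover $\mathcal A_S>0$ if $J>0$ and $\partial_1S+J\nu>0$.

For $|\partial S|\le M$, Lemma 2 gives $\partial_t(J\nu)=m/(\alpha w_0)+O(\varepsilon)$. Put $\Lambda=2+\sup|m/(\alpha w_0)|$, which does not depend on $M$. If $S$ is achronal and $s>0$, it follows that
$$S^s:=S-se^{-\Lambda x_1}\quad\text{satisfies}\quad\partial_1S^s+J\nu\ge se^{-\Lambda x_1}\ \text{ on its graph.}\tag{9}$$

### 4.3 The energy inequality

Let $\mathcal F'$ and $\mathcal G'$ be the linearizations of (5) at $U$.

**Proposition 3.** Let $V$ be a finite family of pairs $(v,H)$, with values in $\mathbb R^3\times\mathbb R$, locally of class $C_tL^2$ in $\Omega$, and with $v=0$ for $|x_1|\ge R$. Suppose that for some $f\ge0$,
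$$|\mathcal F'V|\le C(|V|+f),\qquad|\mathcal G'V|\le C(\varepsilon|V|+f),\qquad\|V(0)\|_{L^2}^2+\iint\phi^{3/2}f^2\le C.$$
Then (3) and (4) hold with $|V|$ in place of $N$ and $H$ in place of $\partial^7h$.

*Proof.* **Step 1: the good unknown.** For each pair put
$$\zeta=H/J,\qquad\dot v=v-\zeta\,\partial_1q.$$
Let $E=\sum(|\dot v|^2+\zeta^2)$, summed over the family. Then $|V|^2\le CE$.

For arbitrary $(q,h)$, the left side of (1), written in the coordinates $(t,x)$, is
$$\mathcal E=\mathcal Dq-J^{-1}(B+\mathcal G)\partial_1q.$$
A variation $(v,H)$ of $(q,h)$ changes $q\circ\Psi^{-1}$ by $\dot v\circ\Psi^{-1}$. Since $\mathcal E(U)=0$, the linearization $\mathcal E'(v,H)$ is therefore the linearized Euler operator applied to $\dot v$. This is Alinhac's identity.

Now linearize the identity $\mathcal F=\Pi(\mathcal E+J^{-1}\mathcal G\,\partial_1q)$, using $\mathcal E(U)=\mathcal G(U)=0$. We obtain
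$$J\mathcal D\dot v-B\partial_1\dot v+A_1(\dot v)\partial_1q+A_2(\dot v)(\varepsilon J\partial_2q-p\,\partial_1q)=J\Pi^{-1}\mathcal F'(v,H)-\mathcal G'(v,H)\,\partial_1q.\tag{10}$$
Here $J\Pi^{-1}=J\,r\otimes r+(I-r\otimes r)$. Thus the $r$-component of $\mathcal F'$ enters with a factor $J$.

Let $L=X_r/J=\partial_t+\varepsilon(u_2-cp/g)\partial_2$. Since $\lambda$ is linear in $q$, we have $\mathcal G'(v,H)=LH-\lambda(v,p)$. Differentiating $\mathcal G=0$ in $x_1$ gives $LJ=\lambda(\partial_1q,p)$. Hence
$$JL\zeta=\lambda(\dot v,p)+\mathcal G'(v,H).\tag{11}$$

**Step 2: the currents.** The energy currents of (10) and (11) are $X_{\dot v}$ and $X_{\zeta r}=J\zeta^2L$. By Friedrichs' lemma, in the sense of distributions in $(t,x)$,
$$\operatorname{div}X_{\dot v}=2\langle J\mathcal D\dot v-B\partial_1\dot v,\dot v\rangle+\big\langle(\partial_tJ-\partial_1B+\varepsilon\partial_2(JA_2))\dot v,\dot v\big\rangle .$$
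From $Br=0$ we get $\langle(\partial_1B)r,r\rangle=0$. From Lemma 2 we get
$$\partial_tJ=m+O(\varepsilon),\qquad\langle A_1(r)\partial_1q,r\rangle=m+O(\varepsilon).$$
Let $\dot v^\perp$ be the part of $\dot v$ orthogonal to $r$. Then (10) and (11) give
$$\begin{aligned}\big|\operatorname{div}X_{\dot v}+m|\dot v|^2\big|&\le C\big(|\dot v^\perp|+J|\dot v|+f\big)\sqrt E+C\varepsilon E,\\ \big|\operatorname{div}X_{\zeta r}-m\zeta^2\big|&\le C|\zeta||\dot v|+Cf\sqrt E+C\varepsilon E.\end{aligned}\tag{12}$$

**Step 3: the weight.** Let $\rho=\phi^{3/2}e^{\mu(x_1-t)}$ with $\mu\ge C_1$. In this step the constants do not depend on $\mu$. For every $e$,
$$-X_e\rho=\rho\Big(\mu J|e|^2+\mu\langle Be,e\rangle+\frac3{2\phi}\langle\mathcal A_Te,e\rangle\Big).$$
For $e=\dot v$ we use (7) and $\langle B\dot v,\dot v\rangle\ge c|\dot v^\perp|^2$. For $e=\zeta r$ we use $\langle\mathcal A_Tr,r\rangle=J(1+O(\varepsilon))\ge0$. Up to errors bounded by the right sides of (12), we obtain
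$$-\rho^{-1}\operatorname{div}(\rho X_{\dot v})\ge(\mu J-\tfrac12m)|\dot v|^2+\mu c|\dot v^\perp|^2,\qquad-\rho^{-1}\operatorname{div}(\rho X_{\zeta r})\ge(\mu J-m)\zeta^2.$$
By Young's inequality,
$$C\big(|\dot v^\perp|+J|\dot v|+f\big)\sqrt E\le\mu c|\dot v^\perp|^2+\tfrac\mu2J|\dot v|^2+\mu f^2+C\mu^{-1}E .$$
Since $\mu J-m\ge b$ by (7), it follows that
$$\begin{aligned}-\rho^{-1}\operatorname{div}(\rho X_{\dot v})&\ge\tfrac b2|\dot v|^2-C(\mu^{-1}+\varepsilon)E-\mu f^2,\\ -\rho^{-1}\operatorname{div}(\rho X_{\zeta r})&\ge\tfrac b2\zeta^2-C_2|\dot v|^2-C(\mu^{-1}+\varepsilon)E-\mu f^2.\end{aligned}$$
Let $\theta=\min\{1,b/(4C_2)\}$ and $Q=\sum(X_{\dot v}+\theta X_{\zeta r})$. Fix $\mu$ large and take $\varepsilon$ small. Then
$$-\operatorname{div}(\rho Q)\ge\tfrac{b\theta}8\,\rho E-C\mu\rho f^2.\tag{13}$$

**Step 4: integration.** By (9), the lowered function $T^s$ is achronal. So (13) also holds with $T^s$ in place of $T$, uniformly for small $s$. With this replacement $\rho$ vanishes near the top of $\Omega$, and we may integrate. There is no lateral flux, because $\dot v=0$ for $|x_1|\ge R$ and $Lx_1=0$. Letting $s\downarrow0$ gives
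$$\iint_\Omega\phi^{3/2}E\le C.\tag{14}$$

**Step 5: the remaining norms.** We have $|LH|\le C(\sqrt E+f)$ and $L\phi=-1+O(\varepsilon)$. Therefore
$$L(\phi^{1/2}H^2)+\tfrac14\phi^{-1/2}H^2\le C\phi^{3/2}(E+f^2).$$
Integrate this along the flow of $L$, and note that $L(t-S)\ge\frac12$. This gives both bounds on $H$.

Next let $\varphi$ be Lipschitz, with $0\le\varphi\le\phi^{3/2}$, and vanishing near the top of $\Omega$. By (12) and (14),
$$\iint-Q\varphi=\int_{t=0}\varphi\,Q^t+\iint\varphi\operatorname{div}Q\le C.$$
Apply this to $\varphi=\chi\,\phi^{3/2}\min\{1,(S-t)_+/\eta\}$ and, if $S\le T$, to $\varphi=\chi\,(S-t)_+^{3/2}$. Here $\chi=\min\{1,(\phi/s-1)_+\}$. We have
$$-Q\phi\ge-C\phi E,\qquad-Q\chi\ge-CE,\qquad-Q(S-t)\ge(\theta J/K-K|S-t|)E.$$
All the negative terms are controlled by (14). Letting $s\downarrow0$ and then $\eta\downarrow0$ gives (4). ∎

### 4.4 The nonlinear estimates

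**Proposition 4.** Every admissible pair satisfies part (a) of the Theorem.

*Proof.* Apply $\partial^\gamma$, with $1\le|\gamma|\le7$, to (5). By the chain rule, $\mathcal F'\partial^\gamma U$ is a sum of products of at least two factors $\partial^{\gamma_i}(q,\partial U)$, with bounded coefficients. Here $1\le|\gamma_i|\le6$ and $\sum|\gamma_i|\le7$. At most one factor has $|\gamma_i|\ge4$, and the others are bounded by admissibility.

The same holds for $\mathcal G$, with an extra factor $\varepsilon$, because the last equation in (6) is linear. So Proposition 3 applies to $V=(\partial^\gamma U)_{1\le|\gamma|\le7}$ with $f=0$. This proves (3) and (4) with $N_0$ in place of $N$. In particular $h$ is bounded in $H^7$, hence in $C^5$.

It remains to gain the factor $\varepsilon$. Let $V=(\varepsilon^{-1}\partial^\gamma(U-U^0))$, where $1\le|\gamma|\le7$ and the purely spatial derivatives of order $7$ are omitted. By (H1) and (6), $\|V(0)\|_{L^2}\le C$. We check the other hypotheses of Proposition 3 with
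$$f=N_0+\sum_{1\le|\gamma|\le7}|\partial^\gamma w_0|.$$

For these $\gamma$, the function $\partial^\gamma U^0$ contains at most six derivatives of $w_0$. It solves the linearization of (6) at $U^0$. By Lemma 2, $\mathcal F'\partial^\gamma U^0$ and $\mathcal G'\partial^\gamma U^0$ are therefore $O(\varepsilon f)$. We already know that $\mathcal G'\partial^\gamma U=O(\varepsilon f)$.

By (6), $\mathcal F'\partial^\gamma U$ is $O(\varepsilon f)$ plus a combination of the products
$$\partial^{\gamma_1}J\;\partial^{\gamma_2}\partial_t(z,a),\qquad\partial^{\gamma_1}c\;\partial^{\gamma_2}\partial_1(z,a),\qquad\gamma_1+\gamma_2=\gamma,\quad\gamma_1,\gamma_2\ne0.$$
If $|\gamma_2|\le2$, these are $O(\varepsilon f)$ by Lemma 2. Otherwise $|\gamma_1|\le4$, so the first factor is bounded. The second factor is then $O(\varepsilon|V|)$, unless it is a purely spatial derivative of order $7$. In that case the first factor is $\partial_tc=O(\varepsilon)$, and the product is again $O(\varepsilon f)$.

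Proposition 3 now gives (3) and (4). Finally, apply Hardy's inequality
$$\int_0^TF^2\,dt\le2TF(0)^2+4\int_0^T(T-t)^2(\partial_tF)^2\,dt$$
to $F=\partial^\gamma(U-U^0)$, $|\gamma|\le6$. Since $\phi^2\le C\phi^{3/2}$, this gives $\|U-U^0\|_{H^6(\Omega)}\le C\varepsilon$. ∎

## 5. The maximal pair and its boundary

From now on $(T,U)$ is a maximal admissible pair.

Stein's extension operator for a Lipschitz domain is bounded on every $H^k$, with norm controlled by the Lipschitz character of the domain [12, Chapter VI]. We apply it to $U-U^0$. This extends $U$ to all $(t,x)$, with $h\in H^7_{\rm loc}\subset C^5$ and
$$\|U-U^0\|_{C^4}\le C\varepsilon\le\tfrac12.\tag{15}$$
The extension need not solve (2). It serves only to define comparison surfaces, and (8) and (9) remain valid for it.

**Proposition 5.** Let $S\le t_f$ be achronal, with Lipschitz constant at most $M-\Lambda t_f-2$. If $J>0$ in $\Omega_S$, then $S\le T$.

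*Proof.* Suppose not. Then $s=\max(S-T)e^{\Lambda x_1}$ is positive. It is attained at a point $x^\circ$ with $T(x^\circ)<t_f$, so $|x_1^\circ|<R$. The graph of $S^s$ touches the graph of $T$ from below at $P=(T(x^\circ),x^\circ)$.

Since $P\in\Omega_S$, we have $J(P)>0$. Near $P$ we have $|\partial S^s|\le M-1$ and, by (9), $\mathcal A_{S^s}\ge\delta>0$ almost everywhere.

*The solution extends to a neighbourhood of $P$.* Near $P$ the map $\Psi$ is a $C^4$ diffeomorphism. Pass to Eulerian variables and rescale $y_2$ so that $\nabla$ is the usual gradient. After a translation and a Galilean transformation, $P=0$ and $u(P)=0$.

The function $t-S^s$ increases at a uniformly positive rate in all causal directions. So for some $c_3>c(P)$ and all small $\eta$, the cone $\{|y|\le c_3|t|,\ -\eta\le t<0\}$ lies in the region where the solution is defined. Fix $c(P)<c_1<c_2<c_3$.

On the slice $t=-\eta$, cut off $q$ to $q(P)$, and $\xi$ to its affine part at $P$, between the radii $c_2\eta$ and $c_3\eta$. Now divide $t$, $y$ and $\xi$ by $\eta$. The resulting data for $(q,\nabla q,\nabla\xi)$ differ from a constant by an $H^6$ function, whose $H^3$ norm is $O(\eta)$ by (15). By (E), for small $\eta$ they launch a solution $(q',\xi')$ on the interval $|t|\le\eta$ of the undivided time.

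The cone $\{|y|\le c_2\eta-c_1(t+\eta),\ |t|\le\eta\}$ is a neighbourhood of $P$. Its lateral boundary is achronal for $q$, and so is the graph of $T$. By (U), $q'=q$ in the part of this cone below the graph. There $\xi-\xi'$ is transported by the causal velocity
$$u+c\,\frac{\nabla\xi+\nabla\xi'}{|\nabla\xi|+|\nabla\xi'|},$$
so $\xi'=\xi$ as well. Thus $U|_\Omega$ continues to a solution $U'\in\mathcal H^7_{\rm loc}$ of (2) near $P$.

*Contradiction.* Let $T'=\max\{T,\ S^s+\eta'-|x-x^\circ|^2\}$. The set $\Omega_{T'}\setminus\Omega_T$ is nonempty, and it shrinks to $P$ as $\eta'\downarrow0$. At $P$, all the inequalities required for admissibility hold strictly. Hence $(T',U')$ is admissible for small $\eta'$, which contradicts maximality. ∎

### Proof of part (b)

**The singular set.** We now use (H2). Outside $\{x_1\in I(x_2)\}$ we have $J\ge\frac12-C\varepsilon>0$ for $0\le t\le t_f$. Inside this set, $\partial_tJ=m+O(\varepsilon)<0$. So $J$ has a unique zero $t=t_J(x)$ there. The function $t_J$ is $C^4$, and $t_J=-1/m+O(\varepsilon)$ in $C^2$. Moreover
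$$\partial_1^2(-1/m)=\frac{\partial_1^2m}{m^2}-\frac{2(\partial_1m)^2}{m^3}\ge\frac1C .$$

Thus $t_J(\cdot,x_2)$ is uniformly convex on $I(x_2)$. At the endpoints it tends to $3/\beta+O(\varepsilon)>t_f$. Its minimum $t^*(x_2)$ is at most $10/(9\beta)+O(\varepsilon)<t_f$. This minimum is attained at a unique point $x_1^*(x_2)$, which is a $C^3$ function by the implicit function theorem. The curve $(t^*,x_1^*,x_2)$ is the set $\{J=\partial_1J=0\}$ in the slab.

**The horizon.** Let $\chi_0(t)$ be a cutoff equal to $1$ on $[0,t_f]$, and put $\Phi(t,x,k)=\chi_0J\nu(q,p,k)$. By (15), $\Phi$ is bounded in $C^3$ for small $k$, independently of $M$. We solve
$$\partial_1\Theta+\Phi(\Theta,x,\varepsilon\partial_2\Theta)=0,\qquad\Theta(x_1^*(x_2),x_2)=t^*(x_2).$$
With $x_1$ as parameter and $\omega=\partial_2\Theta$, the characteristic equations are
$$x_2'=\varepsilon\Phi_k,\qquad\Theta'=-\Phi+\varepsilon\omega\Phi_k,\qquad\omega'=-\partial_2\Phi-\omega\,\partial_t\Phi .$$
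Initially $\omega=\partial_2t^*$, because $\Phi=0$ on the pre-shock.

The right sides grow at most linearly in $\omega$. So the solutions and their derivatives with respect to the initial point are bounded for $|x_1|\le2R$. Along each characteristic, $x_2$ then differs from its initial value by $O(\varepsilon)$ in $C^1$. Hence the characteristics foliate $\{|x_1|\le2R\}$ and define a solution $\Theta\in C^2$. Its gradient is bounded independently of $M$.

On $I(x_2)$, the difference $d=t_J-\Theta$ satisfies
$$\partial_1d=\partial_1t_J+O(|d|),\qquad d(x_1^*)=0.$$
Since $\partial_1t_J<0$ for $x_1<x_1^*$, we get $d>0$ there. Consequently $J>0$ and $\partial_1\Theta<0$ on the graph of $\Theta$, wherever $x_1<x_1^*$ and $0\le\Theta\le t_f$. So, as $x_1$ decreases from $x_1^*$, the function $\Theta$ increases, and it cannot return to $t_f$ once it has passed that value.

On this part of the graph, $X_{e_*}(t-\Theta)=\partial_1\Theta+J\nu=0$. The surface is therefore characteristic, and it is generated by $X_{e_*}$. The generators have velocity $u-cn+O(\varepsilon)$, so the surface is a slow acoustic one.

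**Identification of $T$.** Define
$$S=\begin{cases}\min\{\Theta,t_f\}&\text{for }-R\le x_1\le x_1^*,\\ \min\{t_J,t_f\}&\text{for }x_1\ge x_1^*,\ x_1\in I(x_2),\\ t_f&\text{elsewhere.}\end{cases}$$

We first show $T\le S$. Since $J>0$ in $\Omega$, we have $T\le t_J$. Suppose that a point of the graph of $\Theta$ with $x_1<x_1^*$ lay in $\Omega$. Follow $-X_{e_*}$ from that point. Since $-X_{e_*}x_1=1$, the curve reaches the pre-shock in finite parameter time. By Lemma 1 it stays in $\Omega$, which contradicts $J>0$. So $T\le S$, and in particular $S=t_f$ at $x_1=-R$.

Thus $S$ is Lipschitz, with a constant $M_0$ that does not depend on $M$. **Fix $M=M_0+\Lambda t_f+2$.**

We have $J>0$ in $\Omega_S$. The function $S$ is achronal by (8), because $\partial_1S+J\nu$ equals $0$ on the horizon, $\partial_1t_J\ge0$ on the singular set, and $J\ge0$ on $\{t=t_f\}$. Proposition 5 gives $S\le T$. Hence $T=S$.

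On the pre-shock, $\Theta$ and $t_J$ have the same gradient $(0,\partial_2t^*)$. So the surface is $C^{1,1}$. ∎

### Proof of part (c)

The chain rule gives
$$\partial_\tau=\varepsilon g^{-1}\partial_2,\qquad\partial_n=gJ^{-1}\partial_1-p\,\partial_\tau.$$
Take the $r_0$ and $r_-$ components of (2). Together with the formula for $\partial_n$, they give
$$\begin{gathered}r_0\cdot\partial_nq=r_0\cdot\Big(\frac{\mathcal Dq}c-p\,\partial_\tau q\Big),\qquad r_-\cdot\partial_nq=r_-\cdot\Big(\frac{\mathcal Dq}{2c}-p\,\partial_\tau q\Big),\\ J\,r\cdot\partial_nq=r\cdot(g\,\partial_1q-Jp\,\partial_\tau q).\end{gathered}\tag{16}$$
By Lemma 2, $\partial_\tau q$ and the first two quantities are $O(\varepsilon)$. The third equals $\partial_1w_0/\sqrt2+O(\varepsilon)$. Hence
$$\partial_nq=\frac{\partial_1w_0+O(\varepsilon)}{2J}\,(n,1)+O(\varepsilon).$$
Finally, $\partial_1w_0<-\frac13$ wherever $J=0$. ∎

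## 6. Proof of part (d)

**Injectivity.** Fix $(t,x_2)$. The corresponding slices of $\Omega_\pm$ are intervals on which $\partial_1h=J>0$. So $\Psi$ is injective on $\Omega_\pm$.

If $t\le t^*$, the slice of $\overline\Omega$ is the whole line, and $h$ is strictly increasing on it. If $t>t^*$, the slice consists of two half-lines $x_1\le x^-(t)$ and $x_1\ge x^+(t)$. They end on the horizon and on the singular set, and $h$ is strictly increasing on each.

The gap $h(t,x^+)-h(t,x^-)$ vanishes at $t=t^*$. At $x^+$ we have $J=0$, and at $x^-$ we have $J/\partial_1\Theta=-1/\nu$. So the derivative of the gap is
$$\lambda(x^+)-\Big(\lambda-\frac1\nu\Big)(x^-)=\frac{1+\alpha}2w_0(x^+)-\frac{1-\alpha}2w_0(x^-)+O(\varepsilon)\ge\alpha\kappa-\frac53\max\{1,\alpha\}-C\varepsilon .$$
This is positive if $\alpha\kappa\ge2$. In that case $\Psi$ is injective and proper on $\overline\Omega$, and hence a homeomorphism onto $\overline{\mathcal M}$.

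**Global hyperbolicity and uniqueness.** By (7), $\mathcal A_T\ge-CJ\phi$. By Lemma 1, along a causal curve in $\Omega$ ending at $P$ we have $\phi\ge e^{-Ct_f}\phi(P)$. These curves thus stay in a compact subset of $\Omega$, and their union is compact by Arzelà–Ascoli. Uniqueness follows from (U), applied below the graphs $T^s$.

The tops of $\Omega_\pm$ are achronal by (8), so the same arguments apply to these sets.

**Maximality.** Let $\alpha\kappa\ge2$, and let $(O,q')$ be any development. Let $Y$ be the open set of points of $O\cap\mathcal M$ near which $q'=q$. By (U), $Y$ contains $\{t=0\}$. Suppose that there is a point $P_0\in O\setminus Y$.

Let $\Gamma_\delta$ be the union of the curves in $O$ that end at $P_0$ and whose velocity $v$ satisfies $|v-u'|\le c'+\delta$. Fix a compact neighbourhood of $\Gamma_0$ in $O$. For small $\delta>0$, the set $\Gamma_\delta$ stays in its interior. Otherwise Arzelà–Ascoli would produce a causal curve from its boundary to $P_0$. Hence $\Gamma_\delta$ is compact.

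Choose $P\in\Gamma_\delta\setminus Y$ with the least time coordinate. Near $P$, the backward cone with vertex $P$ and velocities $|v-u'(P)|\le c'(P)+\delta/2$ lies in $Y$, apart from its vertex. In particular $P\in\overline{\mathcal M}$. There are three cases.

* If $P\in\mathcal M$, apply (U) starting from a cross-section of this cone, as in Proposition 5. It gives $P\in Y$, a contradiction.
* If $J=0$ at $\Psi^{-1}(P)$, then by (c) the gradient $\nabla q'=\nabla q$ is unbounded in the cone. This contradicts $q'\in C^1(O)$.
* If $P$ lies on the horizon, then near $P$ the set $\mathcal M$ is one side of a $C^1$ characteristic surface. It cannot contain a cone strictly wider than the sound cone of $q(P)=q'(P)$.

Hence $O=Y$. This completes the proof of the Theorem. ∎

## 7. Comparison with the statements of Shkoller and Vicol

**Hypotheses.** Our $\partial$ is their rescaled gradient $\mathsf D$. Their assumptions (i)–(iii) in [11, §4.2] give (H1).

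Their assumptions (vi) and (viii) give the two inequalities in (H2). They also place every critical point of $\partial_1w_0(\cdot,x_2)$ in $I(x_2)$ within $\varepsilon^{3/4}$ of the minimum point $x_1^\vee$. Each component of $I(x_2)$ contains such a critical point, so there is only one component. Thus (H2) holds.

Their slab ends at $t=\frac{51}{50\beta}<t_f$, so ours is taller.

**Unknowns.** Their map $\psi$ is $(h,x_2)$, and their Jacobian is $J_g=J/g$. Their differentiated Riemann variables are
$$(\mathring W_N,\mathring Z_N,\mathring A_N)=(\sqrt2\,r,\ \sqrt2\,r_-,\ r_0)\cdot\partial_nq,$$
and likewise $(\mathring W_T,\mathring Z_T,\mathring A_T)$ with $\partial_\tau$ in place of $\partial_n$. Consider the quantities
$$J_g,\qquad\partial_2h,\qquad J_g\mathring W_N,\qquad\varepsilon^{-1}(\mathring Z_N,\mathring A_N,\mathring W_T,\mathring Z_T,\mathring A_T).$$
By (16), they are smooth functions of $(q,\partial U,\varepsilon^{-1}\partial_tq)$, and these arguments are bounded in $C^3$. So the quantities are bounded in $C^3$, and their derivatives of order at most $6$ are bounded pointwise by $CN$.

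By the chain rule, these variables solve the system in [11, §3]. That system consists of the differentiated Euler equations and of transport equations along $L$. It is symmetric hyperbolic where $J>0$, so by (U) it has no other $C^1$ solution with these data. This is the equivalence asserted in [11].

**Norms.** The uniform Sobolev bounds of [11] are weighted ones; see [11, Theorems 4.6–4.8 and Proposition 15.1].

* Their time slices are Lipschitz graphs with $\partial_1S\ge0$.
* Their weights are comparable to $(S-t)_+$ for graphs $S\le T$. These satisfy either $\partial_1S\ge0$, or $\partial_1S\ge-(1-\delta/2)J/(2c)$ with $\varepsilon\ll\delta$.

All these graphs are allowed in (4). Thus (3) and (4) give their energy, damping and $H^7$ bounds, with the same weights and the same powers of $\varepsilon$. We do not track the numerical constants in their bootstrap inequalities.

**The region below the pre-shock.** Theorem 4.6 of [11] concerns only $\{t<t^*(x_2)\}$ and omits assumption (viii). It assumes instead that $\partial_1w_0\le-\frac9{10}$ and $\partial_1^3w_0\ge\frac9{10}$ at $x_1^\vee$, and that $\partial_1w_0$ exceeds its minimum by at least $\varepsilon^{3/4}$ when $|x_1-x_1^\vee|\ge\varepsilon^{1/4}$.

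Since $t_J=-1/m+O(\varepsilon)$ in $C^2$, the minimum $t^*$ of $t_J(\cdot,x_2)$ is then attained within $\varepsilon^{1/4}$ of $x_1^\vee$. There $t_J$ is uniformly convex, so the minimum point is again unique and nondegenerate. Propositions 4 and 5 use only (H1). Proposition 5 with $S=t^*(x_2)$ gives $T\ge t^*$, and the proofs of (c), of injectivity and of uniqueness apply unchanged on $\{t<t^*\}$. This covers that theorem as well.
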